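\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exponential energy decay for all wavelet scattering transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

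\begin{document}

\begin{abstract}
We prove that the residual energy of a wavelet scattering network decays exponentially with the depth for every Sobolev input. This holds in every dimension, for every expansive dilation, and for every Parseval wavelet filter bank with integrable filters. The result answers two questions of Waldspurger: exponential decay is not confined to dimension one, and it needs no vanishing moments beyond mean zero. The proof also covers non-tight Morlet systems, band-limited curvelet and shearlet systems, and geometric scattering on compact manifolds and on complete manifolds of nonnegative Ricci curvature. Finally, for every real wavelet filter bank we prove an exponential lower bound, so the order of decay cannot be improved.
\end{abstract}
\maketitle

\section{Introduction}

Mallat's scattering transform \cite{Mallat} passes a signal through a tree of wavelet convolutions, each followed by a modulus, and records a low-pass average at every node. It is used both as a feature extractor \cite{BrunaMallat} and as a model of a convolutional network for which invariance and stability can be proved. Versions of it exist on graphs, manifolds, and general measure spaces \cite{ZouLerman,PGWH,Chew}.

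The tree is infinitely deep, and every implementation stops after finitely many layers. The energy lost in this way is the residual energy $W_N(f)$ that reaches layer $N$. Numerical experiments have indicated from the outset that it decays exponentially in $N$ \cite{Mallat,BrunaMallat}, and this is the usual justification for shallow networks. The rate also matters for the theory, because the deformation bounds in \cite[Theorem~2.12]{Mallat} and \cite{NicolaTrapasso} involve the mixed norm $\sum_N W_N(f)^{1/2}$. Some regularity of the input is necessary: F\"uhr and Getter showed that on $L^2(\R^d)$ the decay can be arbitrarily slow \cite{FuhrGetter}.

For Sobolev inputs, exponential decay has been proved only for special wavelets. Waldspurger obtained it in dimension one, assuming a weak form of analyticity and the moment condition $\wh\psi(\xi)=\mathcal O(\abs\xi^{1+\eps})$ \cite{Wald16}; the analyticity was removed in \cite{Wald17}. She expected the result to extend to $\R^d$ \cite[Section~1]{Wald16}, and she left open whether the moment condition, which excludes the Haar wavelet, is needed \cite[Section~3]{Wald16}. Wiatowski, Grohs, and B\"olcskei found explicit rates for band-limited analytic wavelets on the line \cite{WGB}. F\"uhr and Getter reached arbitrary dimension for band-limited wavelets under an analyticity assumption \cite{FuhrGetter}. Czaja and Li treated uniform covering frames, a class that contains no wavelet systems \cite{CzajaLi}. None of these results applies to the two-dimensional Morlet wavelets that are standard in image processing.

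Recently, Getter proved that $W_N(f)\to0$ for every Parseval filter bank whose low-pass multiplier does not vanish at the origin, with $W_N(f)=\mathcal O(N^{-2\min\{s,1\}/d})$ on $H^s(\R^d)$ \cite{Getter26}. He also constructed a filter bank, not of wavelet type, for which exponential decay fails on a band-limited Schwartz function. To our knowledge, his polynomial bound is the best one available for general wavelets. This leaves the following question.

\emph{Does every wavelet scattering transform, in every dimension, have exponential energy decay on Sobolev inputs?}

We show that it does. The only assumptions are the Parseval identity and the integrability of the filters. Our starting point is the idea of \cite{Getter26} that a propagated signal, being nonnegative, must carry energy at low frequencies. There it is used at the scale of the output filter. We use it at the scale of each propagated signal, where it yields a strict contraction in every layer.

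\subsection{Scattering architecture and wavelet filter banks}

We write $\N=\{1,2,\ldots\}$, $T_xh=h(\cdot-x)$, and
\[
\wh h(\xi)=\int_{\R^d}h(x)e^{-2\pi\mathrm i\xi\cdot x}\dd x,\qquad
\norm h_{H^s}^2=\int_{\R^d}(1+\abs\xi^2)^s\abs{\wh h(\xi)}^2\dd\xi .
\]
A real $d\times d$ matrix is \emph{expansive} if all its eigenvalues have modulus greater than one.

\begin{definition}\label{def:wavelet}
Let $A$ be expansive, let $I$ be a finite or countable set, and let $\chi,\psi^i\in L^1(\R^d)$ for $i\in I$. For $\lambda=(j,i)\in\Lambda\coloneqq\N\times I$, define $\psi_\lambda$ by $\wh\psi_\lambda(\xi)=\wh{\psi^i}(A^{-j}\xi)$. We call $(\chi,(\psi_\lambda)_{\lambda\in\Lambda})$ a \emph{wavelet filter bank} if
\begin{equation}\label{eq:LP}
\abs{\wh\chi(\xi)}^2+\sum_{\lambda\in\Lambda}\abs{\wh\psi_\lambda(\xi)}^2=1\qquad\text{for almost every }\xi\in\R^d .
\end{equation}
\end{definition}

Mallat's systems have $A=2\,\Id$, and the $\psi^i$ are rotations of one function. For real inputs he keeps only half of the orientations. Replacing each such filter $\psi$ by the pair $\psi/\sqrt2$, $\overline\psi/\sqrt2$ restores \eqref{eq:LP} and does not change the energies defined next.

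Put $U[\lambda]f=\abs{f*\psi_\lambda}$. For a path $p=(\lambda_1,\ldots,\lambda_N)$, put $U[p]=U[\lambda_N]\cdots U[\lambda_1]$; the empty path acts as the identity. The \emph{residual energy} at depth $N$ is
\[
W_N(f)\coloneqq\sum_{p\in\Lambda^N}\norm{U[p]f}_2^2 .
\]
Applying \eqref{eq:LP} at every node gives
\begin{equation}\label{eq:telescope}
\norm f_2^2=\sum_{n=0}^{N-1}\sum_{p\in\Lambda^n}\norm{(U[p]f)*\chi}_2^2+W_N(f).
\end{equation}
Thus $W_N(f)$ is exactly the energy missed by the first $N$ layers of outputs.

\subsection{Main results}

Our first result answers the question above.

\begin{theorem}\label{thm:wavelet}
For every wavelet filter bank on $\R^d$ there exist $C\geq1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:main}
W_N(f)\leq2\int_{\R^d}\min\bigl\{1,C\theta^N(1+\abs\xi^2)\bigr\}\,\abs{\wh f(\xi)}^2\dd\xi
\end{equation}
for all $f\in L^2(\R^d)$ and $N\in\N$. In particular, for all $s>0$ and $f\in H^s(\R^d)$,
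\begin{equation}\label{eq:sobolev}
W_N(f)\leq2C\,\theta^{N\min\{s,1\}}\norm f_{H^s}^2 .
\end{equation}
\end{theorem}

If $\wh f$ is supported in the ball of radius $R\geq2$ about the origin, then $\mathcal O(\log(R/\eps))$ layers therefore capture all but a fraction $\eps$ of the energy. Moreover, the mixed norm $\sum_NW_N(f)^{1/2}$ is bounded by a multiple of $\norm f_{H^s}$ for every $s>0$.

The proof needs much less than dilation invariance, and it does not need tightness. What it needs is that frequencies of very different size are sent, at least in part, to different channels.

\begin{definition}\label{def:separation}
A countable family $(\psi_\lambda)_{\lambda\in\Lambda}\subset L^1(\R^d)$ with $\sum_\lambda\abs{\wh\psi_\lambda}^2\leq1$ \emph{separates scales} if there are $K>1$, $r_0>0$, and $a,b\geq0$ with $a+b<1$ such that the following holds. For every $r>0$ there is a partition $\Lambda=\Lambda_r^+\sqcup\Lambda_r^-$, with $\Lambda_r^-=\emptyset$ if $r\leq r_0$, for which
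\[
\sum_{\lambda\in\Lambda_r^+}\abs{\wh\psi_\lambda(\xi)}^2\leq a\quad\text{if }\abs\xi\leq r,
\qquad
\sum_{\lambda\in\Lambda_r^-}\abs{\wh\psi_\lambda(\xi)}^2\leq b\quad\text{if }\abs\xi\geq Kr .
\]
\end{definition}

\begin{theorem}\label{thm:separation}
The estimates \eqref{eq:main} and \eqref{eq:sobolev} hold for every family that separates scales. The base $\theta$ depends only on $d$, $K$, and $a+b$.
\end{theorem}

This covers Morlet systems in every dimension, normalized so that $\sum_\lambda\abs{\wh\psi_\lambda}^2\leq1$, as well as band-limited curvelet and shearlet systems; see Remark~\ref{rem:examples}. By the counterexample in \cite[Theorem~1.6]{Getter26}, the separation hypothesis cannot be omitted.

Next we leave Euclidean space. Let $\M$ be a connected Riemannian manifold without boundary, and let $L=-\Delta$ be its Laplace--Beltrami operator. Let $G\colon[0,\infty)\to[0,1]$ be nonincreasing, with $G(0)=G(0+)=1$ and $G(\omega)\to0$ as $\omega\to\infty$. The geometric scattering transform of Perlmutter, Gao, Wolf, and Hirn \cite{PGWH} has the low-pass operator $G(L)$ and the propagators
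\[
U[j]f=\abs{\Psi_jf},\qquad\Psi_j=\bigl(G(2^{-j}L)^2-G(2^{1-j}L)^2\bigr)^{1/2},\qquad j\in\N .
\]
We define $W_N(f)$ as before. This transform is known to be nonexpansive \cite{PGWH,Chew}. Exponential decay has been proved on discrete domains such as finite graphs \cite{ZouLerman,Getter25}, but the graph rate in \cite{ZouLerman} degenerates as the number of vertices grows.

\begin{theorem}\label{thm:manifold}
Suppose that $\M$ is compact, or complete with nonnegative Ricci curvature. Then there exist $C\geq1$ and $\theta\in(0,1)$ such that
\[
W_N(f)\leq C\theta^{N\min\{s,1\}}\norm{(\Id+L)^{s/2}f}_2^2
\]
for all $s>0$, $N\in\N$, and $f$ in the domain of $L^{s/2}$. Moreover, for every $f\in L^2(\M)$,
\[
\sum_{n=0}^\infty\sum_{p\in\N^n}\norm{G(L)U[p]f}_2^2=\norm f_2^2 .
\]
If the Ricci curvature is nonnegative, then $C$ and $\theta$ depend only on $G$ and $\dim\M$.
\end{theorem}

All three theorems come from one mechanism. Two quantities cannot increase when summed over a layer: the energy of a signal, and its oscillation at any fixed scale. The second fact is the monotonicity of the translation modulus used in \cite{Getter26}. We form a functional $\Phi$ from the geometric means of these two quantities, so that $\Phi$ cannot increase either, by the Cauchy--Schwarz inequality. Near equality would require energy and oscillation to be divided among the channels in the same proportions. For a nonnegative signal this is impossible. A definite fraction of its energy lies far below the frequencies at which it oscillates, and that fraction enters different channels. Hence $\Phi$ contracts by a fixed factor in every layer after the first, even when almost no energy leaves the network.

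Our last result shows that the exponential order is correct for every real wavelet filter bank.

\begin{theorem}\label{thm:lower}
For every wavelet filter bank on $\R^d$ with real-valued generators $\psi^i$, there exist $M>0$ and $\vartheta\in(0,1)$ such that
\[
W_N(f)\geq\frac{\vartheta^N}{32}\,\frac{\norm f_{H^1}^{10}}{\norm f_{H^{5/4}}^{8}}
\]
for all $N\in\N$ and all nonzero real-valued $f\in H^{5/4}(\R^d)$ with $\norm f_{H^1}\geq M\norm f_2$.
\end{theorem}

We do not determine the optimal base. Our value of $\theta$ is explicit but close to one, and it does not improve the numerical rates of \cite{WGB,FuhrGetter} for the band-limited wavelets treated there.

\subsection{Outline}
Section~\ref{sec:contraction} proves the contraction estimate in an abstract setting. Section~\ref{sec:euclid} deduces Theorems~\ref{thm:wavelet} and~\ref{thm:separation}, and Section~\ref{sec:manifold} deduces Theorem~\ref{thm:manifold}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

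\section{A contraction estimate for nonnegative signals}\label{sec:contraction}

Let $X$ be a $\sigma$-finite measure space and let $L\geq0$ be a self-adjoint operator on $L^2(X)$. The spectral measure of $h\in L^2(X)$ is $\mu_h(E)=\norm{\mathbf 1_E(L)h}_2^2$, for Borel sets $E\subset[0,\infty)$. We write $\norm h_L=\norm{(\Id+L)^{1/2}h}_2$.

Let $(\Psi_\lambda)_{\lambda\in\Lambda}$ be a countable family of bounded operators that commute with the spectral projections of $L$ and satisfy
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}\norm{\Psi_\lambda g}_2^2\leq\norm g_2^2\qquad\text{for every }g\in L^2(X).
\end{equation}
Put $U[\lambda]g=\abs{\Psi_\lambda g}$, and define $U[p]$ and $W_N$ as before. We make three assumptions.

\begin{itemize}
\item[(P)] \emph{Positivity.} If $h\geq0$ and $t>0$, then $e^{-tL}h\geq0$.
\item[(D)] \emph{Doubling.} There is $\beta\geq1$ such that $\ip{e^{-tL}h}{h}\leq\beta\ip{e^{-2tL}h}{h}$ for all $h\geq0$ and $t>0$.
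\item[(S)] \emph{Separation.} There are $K>1$ and $a,b\geq0$ with $\gamma\coloneqq1-a-b>0$ such that the following holds. For every $\sigma>0$ there is a partition $\Lambda=\Lambda_\sigma^+\sqcup\Lambda_\sigma^-$, with $\Lambda_\sigma^-=\emptyset$ if $\sigma\leq1$, for which
\begin{align*}
\sum_{\lambda\in\Lambda_\sigma^+}\norm{\Psi_\lambda g}_2^2&\leq a\norm g_2^2\quad\text{if }g=\mathbf 1_{[0,\sigma]}(L)g,\\
\sum_{\lambda\in\Lambda_\sigma^-}\norm{\Psi_\lambda g}_2^2&\leq b\norm g_2^2\quad\text{if }g=\mathbf 1_{[K\sigma,\infty)}(L)g.
\end{align*}
\end{itemize}

Condition (D) is a scale-invariant form of the correlation inequality \cite[Lemma~2.1]{Getter26}. It says that the low-frequency energy of a nonnegative function drops by at most a constant factor from one scale to the next.

\begin{theorem}\label{thm:abstract}
Assume \textup{(P)}, \textup{(D)}, and \textup{(S)}. There is $\theta\in(0,1)$, depending only on $\beta$, $K$, and $\gamma$, such that
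\begin{equation}\label{eq:abstract1}
W_N(f)\leq8\theta^{N-1}\norm f_2\norm f_L
\end{equation}
for all $N\in\N$ and all $f$ in the domain of $L^{1/2}$. Consequently, for all $f\in L^2(X)$,
\begin{equation}\label{eq:abstract2}
W_N(f)\leq2\int_{[0,\infty)}\min\bigl\{1,8\theta^{N-1}(1+\omega)\bigr\}\dd\mu_f(\omega).
\end{equation}
\end{theorem}

For integers $k\geq0$, put $e_k(\omega)=1-e^{-2^{-k}\omega}$ and define
\[
D_k(h)\coloneqq\int e_k\dd\mu_h=\norm h_2^2-\ip{e^{-2^{-k}L}h}{h},
\qquad
\Phi(h)\coloneqq\norm h_2^2+\sum_{k=0}^\infty2^{k/4}\norm h_2\,D_k(h)^{1/2}.
\]
Geometric means of this kind are Bhattacharyya coefficients. Their use as a potential along a branching recursion is familiar from channel polarization \cite{Arikan}.

\begin{lemma}\label{lem:basic}
For every $h\in L^2(X)$,
\[
\Phi(\abs h)\leq\Phi(h)\qquad\text{and}\qquad\sum_{\lambda\in\Lambda}\Phi(\Psi_\lambda h)\leq\Phi(h).
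\]
If $h$ is in the domain of $L^{1/2}$, then $\Phi(h)\leq8\norm h_2\norm h_L$.
\end{lemma}

\begin{proof}
By (P) we have $\abs{e^{-tL}h}\leq e^{-tL}\abs h$. Hence $D_k(\abs h)\leq D_k(h)$, which gives the first inequality.

Since $\Psi_\lambda$ commutes with the spectral projections, $\mu_{\Psi_\lambda h}(E)=\norm{\Psi_\lambda\mathbf 1_E(L)h}_2^2$. By \eqref{eq:bessel} and the Radon--Nikodym theorem, there are functions $m_\lambda\geq0$, depending on $h$, with
\begin{equation}\label{eq:densities}
\mu_{\Psi_\lambda h}=m_\lambda\,\mu_h,\qquad\sum_{\lambda\in\Lambda}m_\lambda\leq1\quad\mu_h\text{-almost everywhere}.
\end{equation}
Thus $\sum_\lambda D_k(\Psi_\lambda h)\leq D_k(h)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_{\lambda\in\Lambda}\norm{\Psi_\lambda h}_2\,D_k(\Psi_\lambda h)^{1/2}\leq\norm h_2\,D_k(h)^{1/2}.
\end{equation}
Together with \eqref{eq:bessel}, this proves the second inequality. The last assertion follows from $D_k(h)\leq2^{-k}\norm{L^{1/2}h}_2^2$ and $\sum_{k\geq0}2^{-k/4}<7$.
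\end{proof}

For nonnegative functions, the second inequality improves by a uniform factor.

\begin{lemma}\label{lem:contraction}
There is $\theta\in(0,1)$, depending only on $\beta$, $K$, and $\gamma$, such that
\[
\sum_{\lambda\in\Lambda}\Phi(\Psi_\lambda h)\leq\theta\,\Phi(h)
\]
for every nonnegative $h\in L^2(X)$ with $\Phi(h)<\infty$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\norm h_2=1$, so that $\mu\coloneqq\mu_h$ is a probability measure. Write $D_k=D_k(h)\in[0,1]$, and let $m_\lambda$ be as in \eqref{eq:densities}. Pointwise inequalities below are meant $\mu$-almost everywhere. The defects
\[
\delta_\ast\coloneqq1-\sum_\lambda\norm{\Psi_\lambda h}_2^2,\qquad
\delta_k\coloneqq D_k^{1/2}-\sum_\lambda\norm{\Psi_\lambda h}_2\,D_k(\Psi_\lambda h)^{1/2}
\]
are nonnegative by \eqref{eq:bessel} and \eqref{eq:CS}, and
\[
\Gamma\coloneqq\Phi(h)-\sum_\lambda\Phi(\Psi_\lambda h)=\delta_\ast+\sum_{k=0}^\infty2^{k/4}\delta_k .
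\]
We must bound $\Phi(h)$ by a multiple of $\Gamma$. Since $D_k\to0$ by dominated convergence, we can define the scale of $h$ as
\[
\kappa\coloneqq\min\{k\geq0:D_k\leq\gamma/8\}.
\]
The proof has three steps. The first bounds $\delta_k$ from below by comparing two groups of channels. The second bounds $\Phi(h)$ by a multiple of $\Gamma+2^{\kappa/4}$. The third, which is the only one that uses $h\geq0$, bounds $2^{\kappa/4}$ by a multiple of $\Gamma$.

\smallskip
\noindent\emph{Step 1: Two groups of channels.}
Given $\sigma>0$, define
\[
m\coloneqq\sum_{\lambda\in\Lambda_\sigma^+}m_\lambda\quad\text{on }[0,\sigma],\qquad
m\coloneqq1-\sum_{\lambda\in\Lambda_\sigma^-}m_\lambda\quad\text{on }(\sigma,\infty).
\]
By \eqref{eq:densities}, we have $0\leq m\leq1$, $\sum_{\Lambda_\sigma^+}m_\lambda\leq m$, and $\sum_{\Lambda_\sigma^-}m_\lambda\leq1-m$. Applying (S) to $g=\mathbf 1_E(L)h$, for arbitrary Borel subsets $E$ of $[0,\sigma]$ or of $[K\sigma,\infty)$, gives
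\begin{equation}\label{eq:m}
m\leq a\quad\text{on }[0,\sigma],\qquad m\geq1-b=a+\gamma\quad\text{on }[K\sigma,\infty).
\end{equation}
For $k$ with $D_k>0$, put
\[
u\coloneqq\int m\dd\mu,\qquad v_k\coloneqq\frac1{D_k}\int m\,e_k\dd\mu .
\]
These numbers lie in $[0,1]$ and depend on $\sigma$. The Cauchy--Schwarz inequality, applied separately on $\Lambda_\sigma^+$ and $\Lambda_\sigma^-$, yields
\[
\sum_\lambda\norm{\Psi_\lambda h}_2\,D_k(\Psi_\lambda h)^{1/2}\leq D_k^{1/2}\Bigl(\sqrt{uv_k}+\sqrt{(1-u)(1-v_k)}\Bigr).
\]
Write $u=\sin^2x$ and $v_k=\sin^2y$ with $x,y\in[0,\pi/2]$. The bracket equals $\cos(x-y)$, which is at most $1-\frac12\sin^2(x-y)$. Also $\abs{u-v_k}=\abs{\sin(x+y)\sin(x-y)}\leq\abs{\sin(x-y)}$. Therefore
\begin{equation}\label{eq:defect}
\delta_k\geq\tfrac12D_k^{1/2}(u-v_k)^2 .
\end{equation}
Finally, $e_k\leq2^{-k}K\sigma$ on $[0,K\sigma)$, so \eqref{eq:m} gives $D_kv_k\geq(a+\gamma)(D_k-2^{-k}K\sigma)$. As $a+\gamma\leq1$, we obtain the implication
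\begin{equation}\label{eq:v}
D_k\geq4\gamma^{-1}2^{-k}K\sigma\quad\Longrightarrow\quad v_k\geq a+\tfrac34\gamma .
\end{equation}

\smallskip
\noindent\emph{Step 2: Fine scales.}
Use Step~1 with $\sigma=2^\kappa$. Since $e_\kappa\geq\frac12$ on $(\sigma,\infty)$, we have $\mu((\sigma,\infty))\leq2D_\kappa\leq\gamma/4$. Hence $u\leq a+\gamma/4$ by \eqref{eq:m}.

Let $k\geq\kappa$. If $D_k\geq4\gamma^{-1}K2^{\kappa-k}$, then $v_k-u\geq\gamma/2$ by \eqref{eq:v}, and \eqref{eq:defect} gives $\delta_k\geq\gamma^2D_k^{1/2}/8$. Whether or not this condition holds, it follows that
\[
D_k^{1/2}\leq8\gamma^{-2}\delta_k+2(K/\gamma)^{1/2}\,2^{(\kappa-k)/2}.
\]
Multiply by $2^{k/4}$ and sum over $k\geq\kappa$. The remaining terms of $\Phi(h)$ contribute at most $1+\sum_{0\leq k<\kappa}2^{k/4}\leq7\cdot2^{\kappa/4}$. We arrive at
\begin{equation}\label{eq:fine}
\Phi(h)\leq8\gamma^{-2}\,\Gamma+21(K/\gamma)^{1/2}\,2^{\kappa/4}.
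\end{equation}

\smallskip
\noindent\emph{Step 3: Positivity.}
Put $\eps=\gamma^2/(64K)$, and let $n$ be the smallest positive integer with
\begin{equation}\label{eq:n}
e^{-\eps2^n}\leq\tfrac18\gamma\beta^{-2n}.
\end{equation}
Thus $n$ depends only on $\beta$, $K$, and $\gamma$. We claim that
\begin{equation}\label{eq:coarse}
\Gamma\geq2^{-7}\gamma^3\beta^{-2n}\,2^{(\kappa-n)/4}.
\end{equation}
Let $Z(t)=\int e^{-t\omega}\dd\mu(\omega)=\ip{e^{-tL}h}{h}$. We have $Z(2^{-\kappa})=1-D_\kappa\geq\frac12$. Since $h\geq0$, condition (D) gives
\begin{equation}\label{eq:Z}
Z(2^{j-\kappa})\geq\tfrac12\beta^{-j}\qquad\text{for every integer }j\geq0 .
\end{equation}

Suppose first that $\kappa\leq n$. By \eqref{eq:Z} with $j=n+\kappa$, and by \eqref{eq:n},
\[
\mu([0,1])\geq Z(2^n)-e^{-2^n}\geq\tfrac14\beta^{-2n}.
\]
Since $\Lambda_1^+=\Lambda$, \eqref{eq:m} with $\sigma=1$ shows that $\sum_\lambda m_\lambda\leq a\leq1-\gamma$ on $[0,1]$. Hence $\delta_\ast\geq\frac14\gamma\beta^{-2n}$, and \eqref{eq:coarse} follows.

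Suppose now that $\kappa>n$, and use Step~1 with $\sigma=\eps2^\kappa$. By the definitions of $\kappa$ and $\eps$,
\[
D_{\kappa-1}>\gamma/8=4\gamma^{-1}2^{-(\kappa-1)}K\sigma ,
\]
so $v_{\kappa-1}\geq a+\frac34\gamma$ by \eqref{eq:v}. If $u\leq a+\gamma/2$, then \eqref{eq:defect} gives
\[
\delta_{\kappa-1}\geq\tfrac12(\gamma/8)^{1/2}(\gamma/4)^2\geq2^{-7}\gamma^3,
\]
and \eqref{eq:coarse} follows.

It remains to treat $u>a+\gamma/2$. Put $k=\kappa-n$ and $z=Z(2^{-k})=1-D_k$. Then $0<k<\kappa$, so $D_k>0$, and $z\geq\frac12\beta^{-n}$ by \eqref{eq:Z}. For $\omega>\sigma$, \eqref{eq:n} gives $e^{-2^{-k}\omega}\leq e^{-\eps2^n}\leq\gamma z/4$. Splitting the integral at $\sigma$ and using \eqref{eq:m}, we find
\[
\int m(\omega)e^{-2^{-k}\omega}\dd\mu(\omega)\leq(a+\gamma/4)\,z .
\]
Consequently,
\[
D_k(v_k-u)=uz-\int m(\omega)e^{-2^{-k}\omega}\dd\mu(\omega)\geq\gamma z/4 .
\]
Since $D_k\leq1$, \eqref{eq:defect} yields $\delta_k\geq\gamma^2z^2/32\geq2^{-7}\gamma^2\beta^{-2n}$. This proves \eqref{eq:coarse} in all cases.

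Combining \eqref{eq:fine} and \eqref{eq:coarse} gives $\Gamma\geq(1-\theta)\Phi(h)$, where
\begin{equation}\label{eq:theta}
1-\theta\coloneqq2^{-12-n/4}\,\gamma^4K^{-1/2}\beta^{-2n}.
\end{equation}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $f$ be in the domain of $L^{1/2}$, and put $\Phi_N=\sum_{p\in\Lambda^N}\Phi(U[p]f)$. By Lemma~\ref{lem:basic}, this sequence is nonincreasing and $\Phi_1\leq8\norm f_2\norm f_L$. For $N\geq1$, every $U[p]f$ with $p\in\Lambda^N$ is nonnegative. Lemmas~\ref{lem:basic} and~\ref{lem:contraction} therefore give
\[
\Phi_{N+1}\leq\sum_{p\in\Lambda^N}\sum_{\lambda\in\Lambda}\Phi(\Psi_\lambda U[p]f)\leq\theta\,\Phi_N .
\]
Since $W_N(f)\leq\Phi_N$, this proves \eqref{eq:abstract1}.

Now let $f\in L^2(X)$. Put $E=\{\omega\geq0:8\theta^{N-1}(1+\omega)\leq1\}$ and $g=\mathbf 1_E(L)f$. By \eqref{eq:bessel}, the reverse triangle inequality, and induction on $N$,
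\[
\sum_{p\in\Lambda^N}\norm{U[p]f-U[p]g}_2^2\leq\norm{f-g}_2^2 .
\]
Hence
\[
W_N(f)\leq2W_N(g)+2\norm{f-g}_2^2\leq16\theta^{N-1}\norm g_L^2+2\norm{f-g}_2^2,
\]
and the last expression is the right-hand side of \eqref{eq:abstract2}.
\end{proof}

\section{Exponential decay on Euclidean space}\label{sec:euclid}

In this section $\Psi_\lambda g=g*\psi_\lambda$ and $L$ is a Fourier multiplier, so the commutation hypothesis holds. Note that \eqref{eq:sobolev} follows from \eqref{eq:main}, because $\min\{1,x\}\leq x^s$ for $x\geq0$ and $0<s\leq1$.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $L$ have the symbol $\abs\xi^2/r_0^2$. Then $e^{-tL}$ is convolution with a Gaussian $p_t$, and $0\leq p_t\leq2^{d/2}p_{2t}$ pointwise. This gives (P), and (D) with $\beta=2^{d/2}$. Definition~\ref{def:separation} with $r=r_0\sqrt\sigma$ gives (S), with $K^2$ in place of $K$. Now \eqref{eq:main} follows from \eqref{eq:abstract2}.
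\end{proof}

\begin{remark}\label{rem:examples}
Among families with $\sum_\lambda\abs{\wh\psi_\lambda}^2\leq1$, the following separate scales.

(i) Suppose that $\wh\psi_\lambda$ is supported in $\{r_\lambda\leq\abs\xi\leq Kr_\lambda\}$, where $K$ is fixed and $\inf_\lambda r_\lambda>0$. Take $\Lambda_r^+=\{\lambda:r_\lambda\geq r\}$ and $a=b=0$. The supports may have any shape within these annuli, so this includes the usual band-limited curvelet and cone-adapted shearlet systems.

(ii) Suppose that $\wh\psi_{j,i}(\xi)=\wh{\psi^i}(2^{-j}\xi)$ for $j\in\N$ and finitely many $i$, where $\abs{\wh{\psi^i}(\xi)}\lesssim\min\{\abs\xi^\alpha,\abs\xi^{-\alpha}\}$ for some $\alpha>0$. Take $\Lambda_r^+=\{(j,i):2^j\geq\sqrt K\,r\}$ and $r_0=2/\sqrt K$. Both sums in Definition~\ref{def:separation} are dominated by geometric series and are $\mathcal O(K^{-\alpha})$, so any large $K$ works. This includes all Schwartz wavelets of mean zero, and in particular Morlet wavelets.
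\end{remark}

For a general dilation matrix, we need a symbol that is homogeneous with respect to $A$. To verify (D) we test the nonnegative autocorrelation against a nonnegative band-limited weight, as in \cite[Lemma~2.1]{Getter26}. This device goes back to Wiener; see \cite{Shapiro}. Related frequency shifts appear in \cite{Mallat,Wald16}.

\begin{lemma}\label{lem:symbol}
Let $A$ be expansive. There are $\rho>1$ and a continuous function $\ell\colon\R^d\to[0,\infty)$ with the following properties. The function $\ell$ vanishes exactly at the origin, tends to infinity at infinity, and satisfies
\[
\ell(A\xi)=\rho\,\ell(\xi),\qquad\ell(\xi)\lesssim1+\abs\xi^2 .
\]
The Fourier multiplier $L$ with symbol $\ell$ satisfies \textup{(P)} and \textup{(D)}.
\end{lemma}

\begin{proof}
Choose $q\in(0,1)$ with $\norm{A^{-k}}\lesssim q^k$ for $k\geq0$, and choose $\rho\in(1,q^{-2})$. Define
\[
\ell(\xi)\coloneqq\sum_{k\in\Z}\rho^k\bigl(1-e^{-\abs{A^{-k}\xi}^2}\bigr).
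\]
The $k$th term is at most $\rho^k$ for $k<0$, and is $\mathcal O((\rho q^2)^k\abs\xi^2)$ for $k\geq0$. So the series converges locally uniformly, and $\ell(\xi)\lesssim1+\abs\xi^2$. Clearly $\ell$ vanishes exactly at the origin, and an index shift gives $\ell(A\xi)=\rho\ell(\xi)$. For $\abs\xi\geq1$, let $k\geq0$ be the largest integer with $\norm A^k\leq\abs\xi$. Then $\abs{A^{-k}\xi}\geq1$, and hence
\begin{equation}\label{eq:growth}
\ell(\xi)\geq\frac{\rho^k}2\geq\frac{\abs\xi^\alpha}{2\rho},\qquad\alpha\coloneqq\frac{\log\rho}{\log\norm A}>0 .
\end{equation}

Each finite partial sum of $\ell$ is the symbol of an operator $c\,\Id-B$, where $c>0$ and $B$ is convolution with a nonnegative integrable function. The operators $e^{-tc}e^{tB}$ preserve positivity, and they converge strongly to $e^{-tL}$ by dominated convergence. This proves (P).

To prove (D), let $h\geq0$. The function $\tau(\xi)=\prod_{i=1}^d\max\{1-\abs{\xi_i},0\}$ is supported in $Q=[-1,1]^d$, and $\tau=\wh w$ for an even integrable function $w\geq0$. Since $\ip h{T_xh}\geq0$, we have for every $y\in\R^d$
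\[
\int\tau(\xi-y)\abs{\wh h(\xi)}^2\dd\xi
=\int w(x)e^{-2\pi\mathrm iy\cdot x}\ip h{T_xh}\dd x
\leq\int w(x)\ip h{T_xh}\dd x
=\int\tau\,\abs{\wh h}^2\dd\xi .
\]
The integer translates of $\tau$ sum to one, and $S\coloneqq\sum_{y\in\Z^d}\max_{y+Q}e^{-\ell}$ is finite by \eqref{eq:growth}. It follows that
\[
\int e^{-\ell}\abs{\wh h}^2\dd\xi\leq S\int\tau\,\abs{\wh h}^2\dd\xi\leq\beta\int e^{-2\rho\ell}\abs{\wh h}^2\dd\xi,
\qquad\beta\coloneqq Se^{2\rho\max_Q\ell}.
\]
This proves (D) for $t\in[1,\rho]$. A general $t>0$ equals $\rho^kt_0$ with $k\in\Z$ and $t_0\in[1,\rho]$, and then $t\ell(\xi)=t_0\ell(A^k\xi)$. The function $\wh h(A^{-k}\,\cdot)$ is again the Fourier transform of a nonnegative function, so a change of variables reduces the claim to the time $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wavelet}]
Let $\ell$, $\rho$, and $L$ be as in Lemma~\ref{lem:symbol}. We verify (S). Evaluating \eqref{eq:LP} at $A^{-k}\xi$ and at $\xi$ shows that, for all $k\geq0$ and almost every $\xi$,
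\begin{equation}\label{eq:tails}
\sum_{j>k}\sum_{i\in I}\abs{\wh\psi_{j,i}(\xi)}^2=1-\abs{\wh\chi(A^{-k}\xi)}^2,\qquad
\sum_{1\leq j\leq k}\sum_{i\in I}\abs{\wh\psi_{j,i}(\xi)}^2\leq\abs{\wh\chi(A^{-k}\xi)}^2 .
\end{equation}
Since $\chi$ is integrable, $\wh\chi$ is continuous and vanishes at infinity. Letting $k\to\infty$ in the first identity gives $\abs{\wh\chi(0)}=1$. By the properties of $\ell$, there are $0<\sigma_1<\sigma_2$ such that
\[
\abs{\wh\chi}^2\geq\tfrac34\quad\text{on }\{\ell\leq\sigma_1\},\qquad
\abs{\wh\chi}^2\leq\tfrac14\quad\text{on }\{\ell\geq\sigma_2\}.
\]
Multiplying $\ell$ by a positive constant preserves every conclusion of Lemma~\ref{lem:symbol}, so we may assume $\sigma_1=1$.

Given $\sigma>0$, let $k\geq0$ be the smallest integer with $\rho^k\geq\sigma$. Put $\Lambda_\sigma^+=\{(j,i):j>k\}$, and let $\Lambda_\sigma^-$ be its complement, which is empty if $\sigma\leq1$. If $\ell(\xi)\leq\sigma$, then $\ell(A^{-k}\xi)\leq1$, and the first sum in \eqref{eq:tails} is at most $\frac14$. If $\sigma>1$, then $\rho^k<\rho\sigma$. In this case $\ell(\xi)\geq\rho\sigma_2\sigma$ implies $\ell(A^{-k}\xi)\geq\sigma_2$, and the second sum is at most $\frac14$. Thus (S) holds with $a=b=\frac14$ and $K=\rho\sigma_2$.

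Since $1+\ell(\xi)\lesssim1+\abs\xi^2$, estimate \eqref{eq:abstract2} gives \eqref{eq:main}. For later use, we note that \eqref{eq:abstract1} gives
\begin{equation}\label{eq:product}
W_N(f)\leq C\theta^N\norm f_2\norm f_{H^1}
\end{equation}
for all $f\in H^1(\R^d)$ and $N\geq0$, after enlarging $C$ if necessary.
\end{proof}

\begin{remark}
The bound in \cite{Wald16} has a weight that vanishes to second order at $\xi=0$. We recover this feature whenever $\sum_\lambda\abs{\wh\psi_\lambda(\xi)}^2\lesssim\abs\xi^2$, for example for finitely many dyadic wavelets with $\wh{\psi^i}(\xi)=\mathcal O(\abs\xi)$. Indeed, then
\[
\sum_\lambda\norm{U[\lambda]f}_{H^1}^2\leq\sum_\lambda\norm{f*\psi_\lambda}_{H^1}^2\lesssim\norm{\nabla f}_2^2 .
\]
Applying \eqref{eq:product} to each $U[\lambda]f$ gives $W_N(f)\lesssim\theta^N\norm{\nabla f}_2^2$ for $N\geq1$. Splitting $f$ as in the proof of \eqref{eq:abstract2} yields \eqref{eq:main} with $\abs\xi^2$ in place of $1+\abs\xi^2$. Up to a constant factor, this is Waldspurger's inequality in dimension $d$.
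\end{remark}

\section{Exponential decay on manifolds}\label{sec:manifold}

We use the following case of the parabolic Harnack inequality of Li and Yau \cite[Theorem~2.2]{LiYau}. Let $\M$ be complete and of dimension $d$, with Ricci curvature at least $-R$ for some $R\geq0$. Then every positive solution $u$ of the heat equation on $\M\times(0,\infty)$ satisfies
\begin{equation}\label{eq:LiYau}
u(x,t)\leq C_de^{C_dRt}\,u(x,2t)\qquad\text{for all }x\in\M,\ t>0,
\end{equation}
where $C_d$ depends only on $d$.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
The heat kernel $p_t(x,y)$ is strictly positive, so (P) holds. For (D) it suffices to show that $p_t\leq\beta p_{2t}$ pointwise for all $t>0$. If the Ricci curvature is nonnegative, this is \eqref{eq:LiYau} with $R=0$ and $u(x,t)=p_t(x,y)$. If $\M$ is compact, then \eqref{eq:LiYau} covers $t\leq1$. For $t>1$, the semigroup property expresses $p_t(x,y)$ as an average of values of $p_1$. Hence $0<\min p_1\leq p_t\leq\max p_1<\infty$, which covers the remaining times.

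The operators $\Psi_j$ are functions of $L$, and their squares telescope. For all $k\geq0$,
\[
\sum_{j>k}\Psi_j^2=\Id-G(2^{-k}L)^2,\qquad\sum_{1\leq j\leq k}\Psi_j^2\leq G(2^{-k}L)^2,
\]
with strong convergence. The case $k=0$ gives \eqref{eq:bessel} and the analogue of \eqref{eq:telescope}. Choose $0<\sigma_1<\sigma_2$ with $G(\sigma_1)^2\geq\frac34$ and $G(\sigma_2)^2\leq\frac14$. Given $\sigma>0$, let $k\geq0$ be the smallest integer with $2^k\geq\sigma$, and put $\Lambda_\sigma^+=\{j>k\}$. Exactly as in the proof of Theorem~\ref{thm:wavelet}, the operator $L/\sigma_1$ satisfies (S) with $a=b=\frac14$ and $K=2\sigma_2/\sigma_1$. It also satisfies (P) and (D), with the same $\beta$.

The decay estimate, with the stated dependence of the constants, now follows from \eqref{eq:abstract2}. The same inequality and dominated convergence show that $W_N(f)\to0$ for every $f\in L^2(\M)$. The analogue of \eqref{eq:telescope} then gives norm preservation.
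\end{proof}

\section{Failure of superexponential decay}\label{sec:lower}

The lower bound rests on two facts about the modulus of a real-valued function $g$. First, $\norm{\,\abs g\,}_{H^1}=\norm g_{H^1}$, because $\abs{\nabla\abs g}=\abs{\nabla g}$ almost everywhere. Second, Bourdaud and Meyer \cite{BourdaudMeyer} proved that the modulus acts boundedly on real-valued functions in $H^s(\R^d)$ for $0\leq s<3/2$. In particular, there is $B\geq1$, depending only on $d$, with
\begin{equation}\label{eq:BM}
\norm{\,\abs g\,}_{H^{5/4}}\leq B\norm g_{H^{5/4}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $f$ and all $\psi_\lambda$ are real-valued, the modulus is only ever applied to real-valued functions. Put
\[
E_N\coloneqq\sum_{p\in\Lambda^N}\norm{U[p]f}_{H^1}^2,\qquad
F_N\coloneqq\sum_{p\in\Lambda^N}\norm{U[p]f}_{H^{5/4}}^2 .
\]
By \eqref{eq:LP} and the two facts above,
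\begin{equation}\label{eq:EF}
E_{N+1}=E_N-\sum_{p\in\Lambda^N}\norm{(U[p]f)*\chi}_{H^1}^2,\qquad F_N\leq B^{2N}\norm f_{H^{5/4}}^2 .
\end{equation}

We first use the upper bound \eqref{eq:product} to show that $E_N$ decays slowly. Let $C$ and $\theta$ be the constants there, and fix $\eta\in(\theta,1)$. Choose $R>0$ such that $\abs{\wh\chi(\xi)}^2\leq1-\eta$ whenever $1+\abs\xi^2\geq R$. Since $\abs{\wh\chi}\leq1$, every $h\in H^1(\R^d)$ satisfies
\[
\norm{h*\chi}_{H^1}^2\leq(1-\eta)\norm h_{H^1}^2+R\norm h_2^2 .
\]
Hence \eqref{eq:EF} gives $E_{N+1}\geq\eta E_N-RW_N(f)$. Iterating and using \eqref{eq:product}, we obtain
\[
\eta^{-N}E_N\geq E_0-R\sum_{n=0}^\infty\eta^{-n-1}W_n(f)\geq\norm f_{H^1}^2-\frac{CR}{\eta-\theta}\norm f_2\norm f_{H^1}.
\]
With $M\coloneqq2CR/(\eta-\theta)$, the hypothesis $\norm f_{H^1}\geq M\norm f_2$ therefore implies
\begin{equation}\label{eq:E}
E_N\geq\tfrac12\eta^N\norm f_{H^1}^2 .
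\end{equation}

H\"older's inequality on $\Lambda^N\times\R^d$, applied on the Fourier side, gives $E_N\leq W_N(f)^{1/5}F_N^{4/5}$. By \eqref{eq:EF} and \eqref{eq:E},
\[
W_N(f)\geq\frac{E_N^5}{F_N^4}\geq\frac1{32}\Bigl(\frac{\eta^5}{B^8}\Bigr)^N\frac{\norm f_{H^1}^{10}}{\norm f_{H^{5/4}}^8}.
\]
This proves the theorem with $\vartheta=\eta^5B^{-8}$.
\end{proof}

\begin{remark}
By \eqref{eq:product} and \eqref{eq:E}, the quotient $E_N/W_N(f)$ grows exponentially. So for real wavelets and inputs as in Theorem~\ref{thm:lower}, the mean-square frequency of the residual tends to infinity while its energy tends to zero. Exponential decay in this case is not caused by a decrease of the mean-square frequency.
\end{remark}

\end{document}
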